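# Flatness of the Alekseev–Torossian connection from a conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the Alekseev–Torossian connection $\omega$ is flat, for any number of points in the upper half-plane or in the plane. A short induction shows that an explicit current $J$, depending on one extra point, satisfies $(d+\omega)J=0$. Flatness is the singular part of the identity $(d+\omega)^2J=0$. The proof uses neither compactified configuration spaces nor Kontsevich's vanishing lemma. We also derive the associator axioms without them.

## 1. Introduction

### The theorem

Let $L$ be the degree-completed real free Lie algebra on $x_1,\dots,x_n$. Take a tuple $(a_1,\dots,a_n)$ in $L$ such that $a_i$ has no linear term in $x_i$. It defines the derivation $x_i\mapsto[x_i,a_i]$ and is determined by it. These derivations form the Lie algebra $\mathfrak{tder}_n$. All identities and estimates below are meant degree by degree in the $x_j$. Constants may depend on the degree and on $n$.

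Let $\Sigma$ be the upper half-plane $\mathbb H$ or the plane $\mathbb C$, and let $\xi=(z_1,\dots,z_n)\in\mathrm{Conf}_n(\Sigma)$ be a configuration of distinct points. Put $\vartheta(u)=d\arg(u)/2\pi$ and
$$
\theta(z,w)=\begin{cases}\vartheta(w-z)-\vartheta(w-\bar z),&\Sigma=\mathbb H,\\ \vartheta(w-z),&\Sigma=\mathbb C.\end{cases}
$$
The differential $d$ always acts on all points, including the $z_j$.

A *tree* $T$ is either a leaf $j\in\{1,\dots,n\}$ or an ordered pair $(T',T'')$ of trees. A leaf has the Lie monomial $x_j$ and the form $\Omega_j(z)=\theta(z,z_j)$. For a pair, put
$$
x_T=[x_{T'},x_{T''}],\qquad \Omega_T(z)=\theta(z,w)\wedge\Omega_{T'}(w)\wedge\Omega_{T''}(w).
$$
Here $w\in\Sigma$ is a new variable, one for each of the $p=p(T)$ inner vertices. We discard trees in which two sibling leaves have the same label, since $x_T=0$ for them. Integration over the inner vertices gives the 1-form
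$$
\omega=(F_1,\dots,F_n),\qquad F_i=\sum_{T\ne i}\left(-\tfrac12\right)^{p}x_T\int_{\Sigma^{p}}\Omega_T(z_i). \tag{1}
$$

For $\Sigma=\mathbb H$ this is the connection $\omega_n$ of [To, AT], pulled back from the quotient $C_{n,0}$ of $\mathrm{Conf}_n(\mathbb H)$. For $\Sigma=\mathbb C$ it is the pull-back of $\omega_n^\infty$. The factor $2^{-p}$ makes each unordered tree with $x_T\neq0$ count once. The sign $(-1)^p$ orients each inner vertex as in [AT, Example 2]. Omitting it replaces $F_i(x)$ by $-F_i(-x)$, which only reverses the sign of the bracket in the theorem.

**Theorem 1** ([AT, Theorem 2]). *For every $n$ and both choices of $\Sigma$, the integrals (1) converge absolutely, $\omega$ is smooth, and*
$$
d\omega+\tfrac12[\omega,\omega]=0 .
$$

### Earlier proofs

Alekseev and Torossian [AT] apply Stokes' formula on Kontsevich's compactified configuration spaces. They remove most boundary strata by the vanishing lemma [Ko, §6.6] and the Jacobi identity. They then match the remaining strata with the terms of the bracket, giving details for $n=2$. Khovanskii [Kh] gave a more elementary proof of the vanishing lemma.

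Ševera and Willwacher [SW] deduce flatness in the plane from Kontsevich's map from graphs to semialgebraic forms, again with the vanishing lemma. They also prove that $\omega_n^\infty$ takes values in the infinitesimal braid algebra $\mathfrak t_n$. Rossi and Willwacher [RW] extend the Stokes method to a family of connections.

Alekseev and Ilieva [AI] give a physical derivation in BF theory. They introduce the tree sum $A$ used below and its field equation, and they view $F_i$ as the regularized value of $A$ at $z_i$. They compute the components of the curvature by differentiating Feynman diagrams, without estimates at the singularities.

### What is new

The statements are those of [AT]; what is new is the proof. We derive flatness from a first-order conservation law and never expand the curvature. There are no compactifications, no boundary strata to classify, no vanishing lemma, and no graphs to match with brackets. The analysis rests on three facts in the plane: a scaling identity, the formula $\operatorname{div}(z/2\pi|z|^2)=\delta$, and the mean value of $1/(v-u)$ on a circle. Convergence and smoothness are proved along the way.

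The field $A$ is taken from [AI]. The pattern of the induction is the classical one of Kuranishi [Ku] and Chen [Ch]; Kawazumi [Ka] used Chen's construction for families of compact surfaces.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 deduces the associator theorem of [AT].

## 2. Proof of Theorem 1

Fix a ball $U$ with compact closure in $\mathrm{Conf}_n(\Sigma)$. We work on $U\times\mathbb C$ with coordinates $(\xi,z)$. Put
$$
D_j=\{z=z_j\},\qquad X=(U\times\Sigma)\setminus\textstyle\bigcup_jD_j,\qquad r=\min_j|z-z_j| .
$$
On $X$ define the $L$-valued forms
$$
A=\sum_T\left(-\tfrac12\right)^px_T\int_{\Sigma^p}\Omega_T(z),\qquad \beta=\tfrac12[A,A].
$$
We need three lemmas of calculus, which are proved in Section 3.

**Lemma 1.** *The integrals defining $F_i$ and $A$ converge absolutely and are smooth. For every $0<\eta<1$, uniformly on $X$,*
$$
A-\textstyle\sum_j\theta(z,z_j)x_j=O(r^{-\eta}),\qquad \beta=O(r^{-1-\eta}).
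$$

Split each tree at its first inner vertex. Fubini's theorem gives
$$
A=\sum_j\theta(z,z_j)x_j-\int_w\theta(z,w)\wedge\beta(w),\qquad
F_i=\sum_{j\ne i}\theta(z_i,z_j)x_j-\int_w\theta(z_i,w)\wedge\beta(w). \tag{2}
$$
Extend $\beta$ by zero to a locally integrable form on $U\times\mathbb C$. Let $\delta_j$ be the closed current $\delta(z-z_j)\,d\operatorname{Re}(z-z_j)\wedge d\operatorname{Im}(z-z_j)$, and set
$$
J=\sum_j\delta_jx_j-\beta .
$$

Call a current on $U\times\mathbb C$ *decaying* if, for large $|z|$, its coefficients are functions of size $O(|z|^{-3/2})$. By Lemma 1, $J$ is decaying. Write $z=y_1+iy_2$ and $K_l=y_l/2\pi|z|^2$, and let $\iota_l$ be contraction with $\partial/\partial y_l$. For decaying $\alpha$, convolution in $z$ defines
$$
h\alpha=K_1*\iota_1\alpha+K_2*\iota_2\alpha .
$$

**Lemma 2.** *If $\alpha$ and $d\alpha$ are decaying, then $dh\alpha+hd\alpha=\alpha$. On $X$ we have $A=hJ$ if $\Sigma=\mathbb C$, and $A=hJ-\sigma^*hJ$ if $\Sigma=\mathbb H$, where $\sigma(\xi,z)=(\xi,\bar z)$.*

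**Lemma 3.** *There are smooth functions $0\le\chi_\varepsilon\le1$ on $U\times\mathbb C$, supported in $X$ and tending to $1$ on $X$ as $\varepsilon\to0$, such that, as currents,*
$$
d\chi_\varepsilon\wedge\beta\ \longrightarrow\ \sum_j\delta_j\wedge[x_j,F_j].
$$

**Proof of Theorem 1.** Let $\nabla=d+\omega$, where $\omega$ acts on $L$ by derivations. Then $\nabla$ is an odd derivation of the bracket of $L$-valued forms, and $\omega$ raises the degree in $L$. We prove by induction on this degree that
$$
\text{(a)}\quad\nabla J=0\ \text{ on }U\times\mathbb C,\qquad\qquad\text{(b)}\quad\nabla A=-\beta\ \text{ on }X .
$$

Suppose that (b) holds in degrees below $k$, which is vacuous for $k=1$. Since $A$ starts in degree one, the Jacobi identity gives, in degree $k$ on $X$,
$$
\nabla\beta=[\nabla A,A]=-\tfrac12[[A,A],A]=0 .
$$
Hence $\nabla(\chi_\varepsilon\beta)=d\chi_\varepsilon\wedge\beta$ in degree $k$ on $U\times\mathbb C$. Let $\varepsilon\to0$. Then $\chi_\varepsilon\beta\to\beta$ in $L^1_{\rm loc}$, so Lemma 3 gives
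$$
\nabla\beta=\sum_j\delta_j\wedge[x_j,F_j]=\nabla\sum_j\delta_jx_j .
$$
This is (a) in degree $k$.

In particular, $dJ=-\omega J$ is decaying in degree $k$. Since $\omega$ is a 1-form on $U$, it anticommutes with $h$. By Lemma 2, in degree $k$,
$$
\nabla hJ=J-h\nabla J=J .
$$
On $X$ we have $J=-\beta$. When $\Sigma=\mathbb H$, we also have $\sigma^*J=0$ on $X$, and $\sigma^*$ commutes with $\nabla$. So (b) holds in degree $k$ in both cases, and the induction is complete.

The operator $\nabla^2$ is the action of the curvature $R=d\omega+\frac12[\omega,\omega]$. Applying $\nabla$ to (a) gives
$$
\sum_j\delta_j\wedge R(x_j)=R\beta .
$$
The coefficients on the left are measures carried by the disjoint null sets $D_j$. Those on the right are locally integrable functions. Hence $R(x_j)=0$ for every $j$, that is, $R=0$. ∎

## 3. Proofs of the lemmas

### Proof of Lemma 1

Since $|w-\bar z|\ge|w-z|$ on $\mathbb H$, in both cases $|\theta(z,w)|\le C/|z-w|$. Rotating and rescaling $w$ about $z_j$ gives
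$$
\int_{\mathbb C}\frac{d^2w}{|z-w|^a\,|w-z_j|^b}=C_{a,b}\,|z-z_j|^{2-a-b}\qquad(a<2,\ b<2,\ a+b>2). \tag{3}
$$

*Bounds.* Let $m_T(z)$ be the integral, over the inner vertices, of the product of the inverse lengths of all edges in $\Omega_T(z)$. Thus $m_j=1/|z-z_j|$. For $T=(T',T'')$ we claim that, for all $0<\eta<1$,
$$
m_{T'}m_{T''}=O(r^{-1-\eta}),\qquad m_T=O(r^{-\eta}).
$$
The first bound implies the second by (3), because $r^{-b}\le\sum_j|z-z_j|^{-b}$. The first follows by induction on $T$:

- If both branches are leaves, they are distinct, and the product is $O(\min(r^{-1},r^{-2}))$.
- If exactly one is a leaf, the product is $O(r^{-1}r^{-\eta})$.
- If neither is a leaf, use the exponent $(1+\eta)/2$ for each.

This proves the convergence of $A$ and the stated bounds.

For $F_i$ it remains to integrate the majorant $|w-z_i|^{-1}m_{T'}(w)m_{T''}(w)$ over $w$. It is integrable outside any neighbourhood of $z_i$. Near $z_i$ it is $O(|w-z_i|^{-3/2})$, unless one branch is the leaf $i$. In that case $\theta(z_i,w)$ and $\theta(w,z_i)$ both equal $\vartheta(w-z_i)$ plus a smooth form. Their wedge product is therefore $O(1/|w-z_i|)$, and near $z_i$ we may drop the factor $m_i$ from the majorant. So $F_i$ converges absolutely.

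*Smoothness.* Fix $\xi^0$. Choose $\psi_j\in C_c^\infty(\Sigma)$ equal to $1$ near $z_j^0$ and to $0$ near the other marked points. For $\xi$ near $\xi^0$, the maps
$$
f_\xi(u)=u+\textstyle\sum_j(z_j-z_j^0)\psi_j(u)
$$
are uniformly bi-Lipschitz diffeomorphisms of $\Sigma$ with $f_\xi(z^0_j)=z_j$. If $\Sigma=\mathbb H$, extend them to $\mathbb C$ so that they commute with conjugation. Substituting $w=f_\xi(u)$ at every inner vertex does not change the fibre integrals.

The form of an edge from $u$ to $u'$ becomes a combination of forms $\operatorname{Im}(dg/g)$, with $g=f_\xi(u')-f_\xi(u)$ or $g=f_\xi(u')-f_\xi(\bar u)$. Here $g$ is real-affine in $\xi$, the forms $dg$ and $\partial_\xi dg$ are bounded, and
$$
|\partial_\xi g|\le C|g|,\qquad |u-u'|\le C|g|.
$$
So every $\xi$-derivative of the edge form is $O(1/|u-u'|)$. Near $z_i^0$, the form $\vartheta(w-z_i)=\vartheta(u-z_i^0)$ is independent of $\xi$, so the cancellation above persists.

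Thus a multiple of the majorant at $\xi^0$ dominates each $\xi$-derivative of the integrand, and $F_i$ is smooth. So is $A$, which is the component $F_0$ for the $n+1$ points $(z,z_1,\dots,z_n)$, with $x_0=0$. ∎

### Proof of Lemma 2

Suppose first that the support of $\alpha$ is bounded in $z$. Cartan's formula $d\iota_l+\iota_ld=\partial_l$ gives
$$
(dh+hd)\alpha=(\partial_1K_1+\partial_2K_2)*\alpha=\alpha .
$$
In general, apply this to $\varphi(z/N)\alpha$, where $\varphi\in C_c^\infty(\mathbb C)$ equals $1$ near $0$, and let $N\to\infty$. The omitted tails of $h\alpha$ and $hd\alpha$, and the term containing $d\varphi$, are $O(N^{-1/2})$ locally uniformly. This proves the first assertion.

Since $\vartheta(z)=K_1dy_2-K_2dy_1$, we have $h\delta_j=\vartheta(z-z_j)$. Next substitute $w=z-u$, with $u=u_1+iu_2$, in $\int_w\vartheta(w-z)\wedge\beta(w)$. The part of $\beta(z-u)$ linear in $du_1,du_2$ is $-\sum_l du_l\wedge(\iota_l\beta)(z-u)$. Multiplying on the left by $\vartheta(u)$ gives
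$$
du_1\wedge du_2\wedge\textstyle\sum_lK_l(u)\,(\iota_l\beta)(z-u).
$$
So the integral equals $h\beta$, and the formulas for $A$ are restatements of (2). ∎

### Proof of Lemma 3

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Write $y=\operatorname{Im}z$. Put $\chi_j=\chi(|z-z_j|/\varepsilon)$ for $j\ge1$. Put $\chi_0=\chi(y/\varepsilon)$ if $\Sigma=\mathbb H$, and $\chi_0=1$ otherwise. Take $\chi_\varepsilon=\chi_0\chi_1\cdots\chi_n$. For small $\varepsilon$ we have $d\chi_\varepsilon=\sum_{j\geq0} d\chi_j$.

*The real axis, when $\Sigma=\mathbb H$.* Modulo $dy$ we have $dz=d\bar z$. Also $|w-\bar z|\ge\max(y,|w-z|)$. Hence
$$
|dy\wedge\theta(z,w)|\le C\left|\frac1{w-z}-\frac1{w-\bar z}\right|\le \frac{2C\,y^{1/2}}{|w-z|^{3/2}} .
$$
By (2), and (3) with $a=b=3/2$, we get $dy\wedge A=O(y^{1/2})$ near the axis, where $A$ is bounded. So $d\chi_0\wedge\beta$ is $O(\varepsilon^{-1/2})$ on a strip of width $\varepsilon$, and it tends to $0$.

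*The point $z_j$.* Put $u=z-z_j$ and write $A=\vartheta(u)x_j+B$. Near $D_j$, Lemma 1 gives $B=O(|u|^{-1/4})$. Therefore
$$
\beta=\vartheta(u)\wedge[x_j,B]+O(|u|^{-1/2}). \tag{4}
$$
The form $\delta^\varepsilon=d\chi_j\wedge\vartheta(u)$ is a radial probability density in $u$, supported in $\varepsilon/2\le|u|\le\varepsilon$. By (4), $d\chi_j\wedge\beta$ differs from $\delta^\varepsilon\wedge[x_j,B]$ by $O(\varepsilon^{1/2})$ in $L^1$.

Pair $\delta^\varepsilon\wedge B$ with a test form, using coordinates $(\xi,u)$. Components of the test form containing $du$ or $d\bar u$ contribute nothing. Freezing the other components at $u=0$ costs $O(\varepsilon^{3/4})$. So it suffices to prove that
$$
\int_z\delta^\varepsilon\wedge B\longrightarrow F_j\quad\text{uniformly on }U. \tag{5}
$$

In degree one, $B$ is smooth near $D_j$ and restricts to $F_j$ there; for $\Sigma=\mathbb H$, note that $\vartheta(z_j-\bar z_j)=0$. This gives (5) in degree one.

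In higher degrees $B$ may be unbounded, so we average exactly. The mean of $1/(v-u)$ over the circle $|u|=t$ is $1/v$ if $t<|v|$, and $0$ if $t>|v|$. The same holds for $1/(v-\bar u)$. Apply the first fact with $v=w-z_j$. If $\Sigma=\mathbb H$, also apply the second with $v=w-\bar z_j$, for which $|v|>\varepsilon$. We obtain
$$
\int_z\delta^\varepsilon\wedge\theta(z,w)=\theta(z_j,w)-(1-\chi_j(w))\,\vartheta(w-z_j).
$$
By (2), in degrees at least two,
$$
\int_z\delta^\varepsilon\wedge B-F_j=\int_w(1-\chi_j(w))\,\vartheta(w-z_j)\wedge\beta(w).
$$
By (4), the integrand is $O(|w-z_j|^{-3/2})$. It is supported in $|w-z_j|\le\varepsilon$, so the integral is $O(\varepsilon^{1/2})$. This proves (5). ∎

The proof of Theorem 1 is now complete.

## 4. The associator

From now on $\Sigma=\mathbb C$. Parallel transport solves $dg=g\omega$ with initial value $1$. Transports multiply from left to right, and by Theorem 1 they are homotopy invariant. Let $\Phi$ be the transport along $(0,s,1)$ as $s$ decreases from $1$ to $0$, that is, from $1(23)$ to $(12)3$.

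Let $t_{ij}\in\mathfrak{tder}_n$ have $x_j$ in slot $i$, $x_i$ in slot $j$, and zero elsewhere. Put $c=\sum_{i<j}t_{ij}$. Superscripts denote the usual relabelling and cabling homomorphisms. For example, $(a_1,a_2)^{12,3}$ is $(a_1,a_1,a_2)$ evaluated at $(x_1+x_2,x_3)$.

**Theorem 2** ([AT, Theorem 3]). *The transport converges to an even element $\Phi\in\exp(\mathfrak{tder}_3)$ that fixes $x_1+x_2+x_3$. It satisfies*
$$
\Phi^{3,2,1}\Phi^{1,2,3}=1,\qquad \Phi^{1,2,34}\Phi^{12,3,4}=\Phi^{2,3,4}\Phi^{1,23,4}\Phi^{1,2,3},
$$
$$
e^{\pm t_{12}/2}\Phi^{3,1,2}e^{\pm t_{13}/2}\Phi^{2,3,1}e^{\pm t_{23}/2}\Phi^{1,2,3}=e^{\pm c/2}.
$$

We follow Drinfeld's argument [Dr], as [AT] does, but an estimate replaces the restriction to boundary strata. We neither use nor reprove the vanishing of the divergence or the formula for $\Phi$ in terms of a Kashiwara–Vergne solution [AT, Propositions 3 and 4].

For a tangent vector $v=(v_1,\dots,v_n)$ put $\|v\|=\max_{i\ne j}|v_i-v_j|/|z_i-z_j|$. Let $S$ be a proper subset of the points, and fix $i_0\in S$. Write $\omega_S$ for the connection of the points in $S$ alone. Write $\omega_{/S}$ for the connection of $z_{i_0}$ and the points outside $S$, with the slot $i_0$ cabled to $S$.

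**Lemma 4.** *We have $\omega(iz_1,\dots,iz_n)=c/2\pi$ and $|\omega(v)|\le C\|v\|$. If the diameter of $S$ is at most $\varepsilon$ times its distance from the other points, then*
$$
|(\omega-\omega_S-\omega_{/S})(v)|\le C\varepsilon^{1/4}\|v\| .
$$
*The constants do not depend on $\xi$.*

**Proof.** Extend $z_j\mapsto v_j$ to a vector field $V$ on $\mathbb C$ with Lipschitz constant at most $2\|v\|$. Put
$$
\theta_V(z,w)=\frac1{2\pi}\operatorname{Im}\frac{V(z)-V(w)}{z-w},\qquad\theta_V(z,z)=0 .
$$
Consider also the signed measure
$$
\mu=\vartheta(Z)\wedge\vartheta(Z-1)=\frac{\operatorname{Im}Z\ d^2Z}{4\pi^2|Z|^2|Z-1|^2}.
$$
The density of $(1+|Z|)^{1/2}|\mu|$ lies in $L^1\cap L^{3/2}$, and $\int\mu=0$ by reflection.

*A formula for the weights.* To evaluate $\int\Omega_T(z_i)$ on $v$, we may contract with any lift of $v$. Move every vertex with velocity $V$. This gives a sum over the edges $e$, in which the form of $e$ is replaced by $\theta_V$.

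Fix $e$ and direct all other edges towards it. Each inner vertex then has two predecessors, at positions $w$ and $w'$ say. Write its position as $(1-Z)w+Zw'$. This change of variables is triangular, and it turns the product of the other edge forms into $\pm\mu^{\otimes p}$. Thus
$$
\Big(\int\Omega_T(z_i)\Big)(v)=W_T(\zeta):=\sum_e\pm\int_{\mathbb C^p}\theta_V(P_e,Q_e)\,\mu^{\otimes p}. \tag{6}
$$
Here $\zeta$ lists the positions of the *ends*, namely $z_i$ and the leaves, and the signs depend only on $T$ and $e$. The endpoints $P_e,Q_e$ of $e$ are linear in $\zeta$ and affine in each $Z$.

The change of variables fails only if $w\equiv w'$ at some vertex. In that case some vertex has two coincident ends as predecessors, so the product of forms is zero. The corresponding term of (6) is zero too, because its integrand does not depend on that vertex's $Z$. So (6) always holds.

The bound $|\omega(v)|\le C\|v\|$ follows. For $V(z)=iz$, each integrand is constant almost everywhere. Only $p=0$ then contributes, and it gives $c/2\pi$.

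*Moving the ends.* Let $\Delta>0$ be the diameter of $\zeta$. We claim that
$$
|W_T(\zeta)-W_T(\zeta')|\le C\|v\|\,\big(|\zeta-\zeta'|/\Delta\big)^{1/4}. \tag{7}
$$
Fix $e$, use primes for the values at $\zeta'$, and put $E=|P-P'|+|Q-Q'|$. The Lipschitz bound on $V$ gives
$$
|\theta_V(P,Q)-\theta_V(P',Q')|\le C\|v\|\min\Big(1,\frac E{|P-Q|}\Big)\le C\|v\|\Big(\frac E{|P-Q|}\Big)^{1/4}.
$$
By Cauchy–Schwarz, it suffices to show that
$$
\int E^{1/2}\,|\mu|^{\otimes p}\le C|\zeta-\zeta'|^{1/2},\qquad \int|P-Q|^{-1/2}\,|\mu|^{\otimes p}\le C\Delta^{-1/2}.
$$
The first bound holds because $E\le2|\zeta-\zeta'|\prod(1+2|Z|)$.

For the second, Hölder's inequality shows that $\int|Z|^{1/2}|Z-q|^{-1/2}|\mu|$ is bounded in $q$. Since $|q|^{1/2}\le|Z-q|^{1/2}+|Z|^{1/2}$, every complex affine function $\ell$ satisfies
$$
\int|\ell(Z)|^{-1/2}|\mu|\le C|\ell(0)|^{-1/2}.
$$
By the symmetry $Z\mapsto1-Z$, the same holds with $\ell(1)$. Integrating one variable at a time bounds the second integral by $C|P-Q|^{-1/2}$, evaluated at any point of $\{0,1\}^p$. At these points $(P,Q)$ runs over all pairs of ends on opposite sides of $e$. Some such pair is at distance at least $\Delta/2$. This proves (7).

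*Collapsing $S$.* Obtain $\zeta'$ by moving all ends in $S$ to $z_{i_0}$. By multilinearity of $x_T$, the sum (1) with weights $W_T(\zeta')$ is $\omega_{/S}(v)$. Trees with no end in $S$ keep their weights. Trees with all ends in $S$ make up $\omega_S(v)$ and have $W_T(\zeta')=0$. For all other trees $|\zeta-\zeta'|\le C\varepsilon\Delta$, and (7) applies. ∎

**Proof of Theorem 2.** The form $\omega$ annihilates translations and dilations. For $n=2$, Lemma 4 therefore gives $\omega=t_{12}\,\vartheta(z_1-z_2)$, which vanishes along real configurations. Along $(0,s,1)$ the lemma now gives $\omega(\partial_s)=O(\min(s,1-s)^{-3/4})$. Hence $\Phi$ converges.

Conjugating all points multiplies the integral of a tree by $(-1)^{2p+1}(-1)^p$. Along real configurations only even degrees $p+1$ survive, so $\Phi$ is even.

The form $\omega$ is rotation invariant and takes the constant value $c/2\pi$ on the rotation field. Contracting the flatness equation with this field gives $[c,\omega]=0$. So $\Phi$ commutes with $c=-\operatorname{ad}(x_1+x_2+x_3)$, and hence fixes $x_1+x_2+x_3$.

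*Inversion.* The map $z\mapsto-z$ preserves $\omega$. It takes the path defining $\Phi^{3,2,1}$ to the reverse of the path defining $\Phi$.

*Pentagon.* Describe real configurations $z_1<\dots<z_4$ by their three gaps. Consider the paths
$$
(1,\varepsilon,\varepsilon^2)\xrightarrow{\,34\,}(\varepsilon,1,\varepsilon)\xrightarrow{\,12\,}(\varepsilon^2,\varepsilon,1),
$$
$$
(1,\varepsilon,\varepsilon^2)\xrightarrow{\,234\,}(1,\varepsilon^2,\varepsilon)\xrightarrow{\,23\,}(\varepsilon,\varepsilon^2,1)\xrightarrow{\,123\,}(\varepsilon^2,\varepsilon,1),
$$
with each segment linear in the logarithms of the gaps. They are homotopic, so their transports agree.

Each segment has $\|\cdot\|$-length $O(|\log\varepsilon|)$. Along it, Lemma 4 applies with $2\varepsilon$ to the set $S$ written on the arrow. Replacing $\omega$ by $\omega_S+\omega_{/S}$ therefore changes each iterated integral by $O(\varepsilon^{1/4}|\log\varepsilon|^m)$ for some $m$.

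One of the two summands is a two-point connection and vanishes. The other is a relabelled or cabled three-point connection, taken along a real path whose ends tend to those defining $\Phi$. As $\varepsilon\to0$, the two transports thus tend to $\Phi^{1,2,34}\Phi^{12,3,4}$ and $\Phi^{2,3,4}\Phi^{1,23,4}\Phi^{1,2,3}$.

*Hexagons.* Work modulo translations and dilations. Let a bracketed pair have gap $\varepsilon$, the other gap being $1$. Follow the path
$$
1(23)\to(12)3\to(21)3\to2(13)\to2(31)\to(23)1 .
$$
It alternates real segments with two half-turns of a close pair, both made in the same sense. It is homotopic to the half-turn of $z_1$ about the pair $23$ in that sense. All these half-turns have bounded $\|\cdot\|$-length. Lemma 4 gives, in the limit,
$$
\Phi^{1,2,3}e^{\pm t_{12}/2}(\Phi^{2,1,3})^{-1}e^{\pm t_{13}/2}\Phi^{2,3,1}=e^{\pm(t_{12}+t_{13})/2}.
$$
By inversion, $(\Phi^{2,1,3})^{-1}=\Phi^{3,1,2}$. Multiply on the right by $e^{\pm t_{23}/2}$ and conjugate by $\Phi^{-1}$. Since $c$ commutes with $t_{23}$ and with $\Phi$, the stated equations follow. ∎
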